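\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\doc}{\operatorname{doc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\up}{\operatorname{par}}
\newcommand{\win}{\operatorname{win}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\lcs}{\operatorname{lcs}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Constant-delay enumeration of core spanners\\ over SLP-compressed documents}
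\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider queries that compare substrings of a document given by a straight-line program (SLP). Mu\~noz and Riveros proved that regular spanners can be enumerated with constant delay over such documents, but regular spanners cannot test substrings for equality. We prove that constant delay is achievable for all \emph{core spanners}, that is, for arbitrary combinations of regular spanners by union, join, projection and string-equality selection. For every fixed core spanner, the preprocessing time and the memory are polynomial in the size of the SLP, although the document and the number of answers may be exponential. The main obstacle is projection: an answer can have exponentially many witnesses, and counting the answers is \#P-hard. We overcome it with an exchange property of recompression, and with an enumeration algorithm that reuses tables of partial answers under different shifts. Unless $\mathrm{P}=\mathrm{NP}$, the result does not extend to the difference operator.
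\end{abstract}

\section{Introduction}

An enumeration algorithm has \emph{constant delay} if, after a preprocessing phase, it lists the answers of a query without repetitions and spends constant time on each. This guarantee is particularly demanding when the data is compressed. A straight-line program (SLP) can describe a document of exponential length, so the preprocessing has time neither to read the document nor to store the answers.

The standard query model for documents is that of spanners~\cite{FKRV}. \emph{Regular} spanners admit constant delay over plain documents~\cite{FRUVV,ABMN}. Over SLPs, Schmid and Schweikardt~\cite{SS} obtained logarithmic delay, and Mu\~noz and Riveros~\cite{MR} obtained constant delay, both after linear preprocessing. The latter result has since been extended to compressed forests~\cite{LS} and to ranked enumeration~\cite{Loh26}, and complemented by direct access~\cite{Mun}. In all these works, the query is a finite automaton or a formula of monadic second-order logic (MSO).

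The spanner framework, however, was designed around the larger class of \emph{core spanners}, which may also require two spans to contain the same string. They formalize the core of the extraction language AQL~\cite{FKRV} and correspond to a fragment of the existential theory of word equations~\cite{Fre}. Over SLPs there are polynomial-time algorithms for individual problems of this kind, such as equality~\cite{Pla}, pattern matching~\cite{KRS,Jez15} and finding squares~\cite{Ietal}. We know of no published enumeration algorithm for the class. Other small steps beyond regularity are intractable on SLPs: some fixed context-free languages are PSPACE-complete, and it is NP-complete to decide whether two bit strings have a 1 at the same position (see~\cite{Loh12}).

In this paper, we show that string equality is compatible with constant delay.
\begin{enumerate}
\item Every fixed core spanner can be enumerated over an SLP with constant delay, after polynomial preprocessing and in polynomial space (Theorem~\ref{thm:main} and Corollary~\ref{cor:core}). There is no restriction on the shape of the equalities or on the variables that are projected away. String inequalities and MSO conditions are allowed as well.
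\item We introduce \emph{table schemes}, a general condition under which a set can be enumerated with constant delay even if we cannot count its elements (Proposition~\ref{prop:scheme}).
\item We show that counting the answers of a fixed core spanner can be \#P-hard, and that a single difference makes non-emptiness NP-hard (Proposition~\ref{prop:hard}).
\end{enumerate}

The main technical difficulty is projection. We encode positions by paths in a recompression grammar, and build an automaton that recognizes the answers together with their witnesses. Erasing the witnesses leaves an ambiguous automaton, for which the usual search has only polynomial delay. By item~3, we cannot expect to make it unambiguous, as the algorithm of~\cite{MR} would require. We prove instead that, outside a \emph{constant} number of levels of the grammar, a stretch of the code of an answer can be exchanged for any other stretch with the same signature. Since there are only polynomially many signatures, the same tables of answers recur all over the document. The algorithm prints these tables, and recurses on the answers that have already used up one of their exceptional levels.

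\paragraph{Earlier techniques}
Recompression is due to Je\.z~\cite{Jez15,Jez16}, and our peeling of factors is a variant of the popped sequences of I~\cite{I17}. Recompression was used in~\cite{DJP} to describe all solutions of a word equation by a graph of exponential size. Recognizing equality of factors by an automaton that reads positions is familiar from automatic sequences~\cite{CRS}. Reusing answers under shifts comes from~\cite{MR}. Paying for slow work with buffered outputs appears, for example, in the Cheater's Lemma~\cite{CK} and in the enumeration of the models of a $k$-DNF~\cite{CS}.

\paragraph{Organization of the paper}
Section~\ref{sec:setting} states the problem and the main theorem. Section~\ref{sec:scheme} presents table schemes and their enumeration algorithm. Section~\ref{sec:codes} defines the encoding of positions, and Section~\ref{sec:aut} builds the automaton. In Section~\ref{sec:exchange} we prove the exchange property and complete the proof. Section~\ref{sec:spanners} contains the application to spanners and the hardness results, and Section~\ref{sec:future} discusses future work.

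\section{Setting and main problem}\label{sec:setting}

\paragraph{Documents}
Fix a finite alphabet $\Sigma$. A \emph{document} is a non-empty string $d=a_0\ldots a_{N-1}$ over $\Sigma$, and its \emph{positions} are $0,\ldots,N$. All strings are indexed from $0$. For $i\le j$ we write $d[i,j)$ for the factor $a_i\ldots a_{j-1}$.

\paragraph{SLP-compression}
An \emph{SLP} $S$ is an acyclic context-free grammar with exactly one rule for each non-terminal and with non-empty right-hand sides. It generates a single document $\doc(S)$. Its size $|S|$ is the total length of its right-hand sides. Throughout, $d=\doc(S)$ and $N=|d|$, so $\log N\le|S|$.

\paragraph{Equality queries}
A \emph{term} is a variable ranging over positions, or one of the constants $\mathsf{first}$ and $\mathsf{last}$, which denote $0$ and $N$. There are two kinds of atoms:
\begin{itemize}
\item for a regular language $\cL$, the atom $\cL(x,y)$ holds if $x\le y$ and $d[x,y)\in\cL$;
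\item the \emph{equality} $\Eq(x,x',y,y')$ holds if $x\le x'$, $y\le y'$ and $d[x,x')=d[y,y')$.
\end{itemize}
In particular, $x\le y$, $x<y$ and $x=y$ are atoms. An \emph{equality query} is a formula
\[
\varphi(x_1,\ldots,x_k)\ =\ \exists x_{k+1}\ldots\exists x_n\ \psi(x_1,\ldots,x_n),
\]
where $\psi$ is a Boolean combination of atoms. The first $k$ variables are \emph{visible} and the others are \emph{hidden}. We assume $k\ge1$, adding a visible variable equal to $\mathsf{first}$ if necessary. The set of \emph{answers} is denoted by $\sem{\varphi}(d)\subseteq[0,N]^k$.

\begin{exa}
The query $\varphi(x)=\exists y\,\exists z\,(x<y\wedge\Eq(x,y,y,z))$ selects the positions at which a square begins. The document $a^N$ has an SLP of size $O(\log N)$, and most of its positions are answers with $\Omega(N)$ choices for $(y,z)$. Thus one cannot simply enumerate all triples and discard repetitions.
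\end{exa}

Negation can be eliminated. The formula $\neg\cL(x,y)$ says that $y<x$ or that $d[x,y)$ is in the complement of $\cL$. Two factors differ if one is a proper prefix of the other, or if they have a common prefix followed by different letters; two new hidden variables suffice to say this. We therefore assume that \emph{$\psi$ is a disjunction of conjunctions of atoms}. A \emph{witness} for an answer consists of a disjunct and a solution of that disjunct that extends the answer.

We also fix a morphism $\mu$ from $\Sigma^*$ to a finite monoid $M$ that recognizes all languages in $\psi$, and an integer $\theta\ge1$ such that $m^\theta$ is idempotent for all $m\in M$. For $z\ge\theta$, the power $m^z$ depends only on $m$ and $z\bmod\theta$.

\paragraph{Main result}
We measure data complexity. Thus ``constant'' and ``bounded'' refer to quantities that depend only on $\varphi$, and ``polynomial'' means polynomial in $|S|$ with a degree that may depend on $\varphi$. As in~\cite{MR}, we use a RAM whose registers can hold positions of the uncompressed document; they have $O(\log N+\log|S|)$ bits. In addition to the operations used there, we allow multiplication and remainder, which we need for static dictionaries.

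\begin{thm}\label{thm:main}
Fix an equality query $\varphi$. There is a deterministic algorithm that, given an SLP $S$, enumerates $\sem{\varphi}(\doc(S))$ without repetitions and with constant delay, after a preprocessing phase that takes polynomial time. The algorithm uses polynomial space throughout.
\end{thm}

Sections~\ref{sec:scheme}--\ref{sec:exchange} contain the proof.

\section{Table schemes}\label{sec:scheme}

This section does not involve documents. Let $A\subseteq[0,N]^k$ be a set of answers, each with a distinct \emph{code} in $\Lambda^L$, where $\Lambda=\{0,1\}^k$. We write $\sigma\preceq\pi$ if $\sigma$ is a prefix of $\pi$. An answer is \emph{below} $\pi$ if $\pi$ is a prefix of its code.

\paragraph{The structure}
A \emph{table scheme} for $A$, with parameters $c$ and $P\ge\max(L,\log N)$, assigns to all words $\sigma\preceq\pi$ of length at most $L$ a set $F(\sigma,\pi)$ of answers below $\pi$, such that the following hold.
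\begin{itemize}
\item[(T1)] In time $P$ one can compute a \emph{key} for $(\sigma,\pi)$ and a \emph{shift} $\sh(\pi)\in[0,N]^k$. For each $\sigma$ there are at most $P$ keys, and the translated set $F(\sigma,\pi)-\sh(\pi)$ depends only on $\sigma$ and the key.
\item[(T2)] The set $F(\sigma,\pi)$ can be enumerated with delay $P$, without preprocessing.
\item[(T3)] Each answer $a$ has a set of at most $c$ \emph{breakpoints} in $[0,L]$ with the following property. If $a$ is below $\pi$ and no breakpoint lies strictly between $|\sigma|$ and $|\pi|$, then $a\in F(\sigma,\pi)$.
\end{itemize}
The breakpoints only have to exist. The algorithm never computes them.

\begin{prop}\label{prop:scheme}
Fix $c$ and $k$. Given a table scheme for $A$, one can enumerate $A$ with constant delay, using $P^{O(1)}$ preprocessing time and space.
\end{prop}

\paragraph{The enumeration algorithm}
We run $\textsc{List}(c,\eps)$ from Algorithm~\ref{alg}, with thresholds $B_0,\ldots,B_c\ge1$ chosen below. The first argument is the \emph{rank} of a call or visit. A visit is \emph{large} or \emph{small} according to the test in line~\ref{l:large}. A visit to a word of length $L$ is always small.

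\begin{algorithm}[t]
\caption{Enumeration from a table scheme.}\label{alg}
\begin{algorithmic}[1]
\Procedure{List}{$j,\sigma$}
\State create an empty store, local to this call
\State \Call{Visit}{$j,\sigma,\sigma$}
\EndProcedure
\Procedure{Visit}{$j,\sigma,\pi$}
\State compute the key $\kappa$ of $(\sigma,\pi)$ and the shift $\sh(\pi)$
\If{$\kappa$ is not in the store}
\State enumerate up to $B_j+1$ elements of $F(\sigma,\pi)$
\State under $\kappa$, store ``large'' if $|F(\sigma,\pi)|>B_j$, and the table $F(\sigma,\pi)-\sh(\pi)$ otherwise
\EndIf
\If{$\kappa$ is marked ``large''}\label{l:large}
\ForAll{$\gamma\in\Lambda$} \Call{Visit}{$j,\sigma,\pi\gamma$}
\EndFor
\Else
\ForAll{entries $u$ of the table of $\kappa$}
\State report $u+\sh(\pi)$, unless it is in the shifted table of an enclosing small visit\label{l:report}
\EndFor
\If{$j>0$} \Call{List}{$j-1,\pi$}
\EndIf
\EndIf
\EndProcedure
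\end{algorithmic}
\end{algorithm}

Each table is stored with a dictionary, built as in the first step of~\cite{FKS}. The differences between the coordinates in a table of $B$ tuples have $O(B^2\log N)$ prime factors in total. By trial we find a prime $q=(BP)^{O(1)}$ that divides none of the non-zero differences, and we place the tuples in an array indexed by their residues modulo $q$. There are at most $c$ enclosing small visits, so line~\ref{l:report} takes constant time.

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
\emph{Duplicate-freeness.}
Once a visit to $\pi$ has ended, all later visits are to words that are incomparable with $\pi$ under $\preceq$. Hence:
\begin{itemize}
\item[($*$)] If an answer below $\pi$ was reported before a visit to $\pi$ begins, then it was reported by a visit that is still active.
\end{itemize}
Consequently, line~\ref{l:report} discards exactly the answers that were reported earlier. Moreover, visits of the same rank are to distinct words, and small visits of the same rank are to incomparable words. So, in each rank, an answer is read from at most one table and is below at most $L+1$ visits.

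\emph{Correctness.}
We claim that when $\textsc{List}(j,\sigma)$ starts, each unreported answer below $\sigma$ has at most $j$ breakpoints greater than $|\sigma|$. This is true for the first call. Consider a small visit to $\pi$ in such a call, and an answer below $\pi$ that is still unreported after the table has been read. By (T3), it has a breakpoint strictly between $|\sigma|$ and $|\pi|$. Thus $j>0$, and the answer has at most $j-1$ breakpoints greater than $|\pi|$. This proves the claim and shows that no answer is left after a small visit of rank $0$. By induction, \emph{when a visit to $\pi$ ends, all answers below $\pi$ have been reported}.

\emph{Time bounds.}
Let $V=O(P^2)$ bound the cost of a visit, excluding nested calls and the building and reading of tables. By (T1) and (T2), one call of rank $j$ builds all its tables in time $T_j=(PB_j)^{O(1)}$. Put $U_{-1}=0$ and, for $j=0,\ldots,c$ in this order,
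\[
C_j=|\Lambda|\,(V+U_{j-1}),\qquad B_j=(L+1)\,C_j,\qquad U_j=T_j+V+U_{j-1}.
\]
All these numbers are $P^{O(1)}$. The \emph{start-up cost} $U_j$ of a call covers its tables, its first visit, and the start-up of the call that this visit may make. A large visit of rank $j$ is charged $C_j$, which covers its child visits and the start-up of the calls they make. Thus all work, apart from reading tables and the initial $U_c$, is charged to a large visit that is active when the work is done.

Consider any period of the execution, and let $r$ be the number of answers reported in it. Call an answer \emph{relevant} if it is read during the period, or if it is below a large visit that lies entirely within the period. A relevant answer has been reported by the end of the period. By ($*$), it is either reported during the period or belongs to the table of a visit active at its start. So there are at most $r'=r+\sum_jB_j$ relevant answers, and reading tables costs $O(r')$.

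A large visit of rank $j$ has more than $B_j$ answers below it. Hence at most $(L+1)r'/B_j$ such visits lie within the period, and together they are charged at most $r'$. At most $2(L+1)$ further large visits of each rank are active at the start or the end of the period. Altogether, there are integers $T=P^{O(1)}$ and $K=O(1)$ such that
\begin{equation}\label{eq:period}
\text{every period in which $r$ answers are reported has length at most } T+Kr.
\end{equation}

\emph{Constant delay.}
We send the reported answers to a queue of capacity $T+1$. The preprocessing runs the algorithm until the queue is full or the algorithm ends. Afterwards, each round outputs one answer from the queue and resumes the algorithm for $K$ steps, pausing early if the queue is full. Suppose that the algorithm has not ended and that $i$ rounds have passed since the queue was last full. The algorithm has then run for $iK$ steps, and by~\eqref{eq:period} it has reported at least $i-T$ answers. So the queue is not empty. Finally, at most $c+1$ stores exist at any time, which gives the space bound.
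\end{proof}

\section{Encoding positions}\label{sec:codes}

\paragraph{Levels}
Let $w=w_0=d\#$, where $\#$ is a new letter with $\mu(\#)=1$. The positions of $d$ are exactly the indices of $w$.

A \emph{step} is specified by a set $G$ of ordered pairs of letters. In a \emph{run step}, $G$ consists of all pairs $(a,a)$. In a \emph{pair step}, $G=\Gamma\times\Gamma'$ for disjoint sets $\Gamma$ and $\Gamma'$. Cutting a string between all adjacent letters that do not form a pair of $G$ splits it into \emph{blocks}. These have the form $a^m$ in a run step, and $a$ or $ab$ in a pair step. Step $h$ turns $w_h$ into $w_{h+1}$ by replacing each block with a new letter, where two blocks receive the same letter if and only if they are equal. A \emph{hierarchy} is such a sequence $w_0,\ldots,w_H$ with $|w_H|=1$, and $w_h$ is its \emph{level} $h$.

The next lemma is due to Je\.z~\cite{Jez15}; see also~\cite{I17}. We recall the argument.

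\begin{lem}\label{lem:jez}
In polynomial time, one can compute the steps of a hierarchy with $H=O(\log N)$, the block of every letter, and an SLP for every $w_h$.
\end{lem}
\begin{proof}
Alternate run steps and pair steps. After a run step, adjacent letters are different. So a random partition $(\Gamma,\Gamma')$ joins each adjacent pair with probability $1/4$. The frequencies of the pairs can be computed from an SLP, and conditional expectations give a partition that joins at least a quarter of them. Thus $|w_h|-1$ shrinks by a factor of $3/4$ every two steps.

Start with a grammar in Chomsky normal form. To perform a step, process the rules bottom-up, and store runs with binary exponents. In the rule of $X$, replace each non-terminal $Y$ by its first block, then $Y$, then its last block. Here $Y$ now stands for its renamed inner blocks, and parts that do not exist are omitted. Both sides of $Y$ are block boundaries, so the other blocks of $X$ are obtained by merging adjacent explicit pieces. Detach the first and last block of $X$, unless $X$ is the start symbol, and rename the remaining ones. Each step adds at most four symbols to each rule.
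\end{proof}

We fix this hierarchy. For a letter $a$ of a positive level, $\|a\|$ is the length of its block. For a string $u$ of letters of any levels, $\val(u)$ is its expansion to level $0$. For an index $s$ of $w_h$, let $\up(s)$ be the index in $w_{h+1}$ of the block containing $s$. The map $\up$ is monotone and does not increase distances. The ancestors of a position $i$ are $p_0(i)=i$ and $p_{h+1}(i)=\up(p_h(i))$. The \emph{digit} $e_h(i)$ is the number of letters that precede index $p_h(i)$ in its block.

\paragraph{Codes}
Let $b=\lceil\log_2(N+1)\rceil$ and $L=Hb$. The \emph{code} of $i$ lists $e_{H-1}(i),\ldots,e_0(i)$, each with $b$ bits, most significant bit first. The code of a tuple reads the codes of its coordinates in parallel. The point reached after $\lambda$ bits is called \emph{layer} $\lambda$. Thus level $h$ is layer $(H-h)b$, and each step spans $b+1$ consecutive layers.

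The positions whose codes begin with a given prefix $\pi$ form an interval, and we let $\sh(\pi)$ be its first position. For tuples, $\sh$ is taken coordinatewise. If $\pi$ ends at a level, the interval is the expansion of one letter. Otherwise it is the expansion of a factor of one block. We call this letter or factor, tagged with the layer, the \emph{node} of $\pi$. In each layer a block yields at most two different factors, so there are polynomially many nodes.

A node determines which bits may follow and the nodes they lead to, and its expansion is the concatenation of the expansions of these one or two children. In particular, if the code of $i$ is $\pi\tau$, then the offset $i-\sh(\pi)$ is determined by the node of $\pi$ and by $\tau$. Conversely, the node and the offset determine $\tau$.

\paragraph{Cores}
Let $u$ be a factor of $d$. We define its \emph{cores} $u_0=u,u_1,\ldots,u_H$ and its \emph{pieces} $\ell_h,r_h$ for $h<H$. Split $u_h$ into blocks according to step $h$. Then $\ell_h$ is the first block, $r_h$ is the last block if there are at least two, and $u_{h+1}$ consists of the new letters for the inner blocks. Anything that does not exist is $\eps$.

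\begin{lem}\label{lem:core}
Let $u=d[i,j)$. The cores and pieces depend only on the string $u$. We have $u_H=\eps$ and
\[
u=\val(\ell_0\cdots\ell_{h-1}\,u_h\,r_{h-1}\cdots r_0)\quad\text{for all }h\le H.
\]
If $u_h\ne\eps$, then in this factorization $u_h$ occupies the indices $\lo_h,\ldots,\hi_h$ of $w_h$, where
\[
\lo_0=i,\qquad \hi_0=j-1,\qquad \lo_{h+1}=\up(\lo_h)+1,\qquad \hi_{h+1}=\up(\hi_h)-1.
\]
Moreover, $0\le\lo_h-p_h(i)\le h$ and $0\le p_h(j)-\hi_h\le h+1$. If $t$ is the last level with $u_t\ne\eps$, then $p_{t+1}(j)-p_{t+1}(i)\le2H$.
\end{lem}
\begin{proof}
Cuts depend only on the two adjacent letters, so the inner blocks of $u_h$ are blocks of $w_h$. This shows that the definition makes sense, and gives the factorization and the recurrences. A non-empty $u_H$ would have $\lo_H\ge1$, which is impossible. The two distances grow by at most one in each step, because $\up$ does not increase distances. Finally, $\up(\hi_t)-\up(\lo_t)\le1$, so $p_{t+1}(j)-p_{t+1}(i)\le t+1+(t+1)\le2H$.
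\end{proof}

\paragraph{Windows}
Put $R=2H+\theta$. The \emph{window} $\win_h(i)$ is the factor of $w_h$ of length $2R+1$ centered at $p_h(i)$, where $w_h$ is padded with $R$ blanks on each side. In an SLP, every factor of length at least two has an occurrence that crosses a boundary between two symbols of a right-hand side. By Lemma~\ref{lem:jez}, there are therefore polynomially many windows. In polynomial time we list them and choose one occurrence of each.

\section{An automaton for the witnesses}\label{sec:aut}

In this section, we fix one disjunct of $\psi$ and build an automaton that reads the codes of its solutions, including the hidden variables. Digits can be exponentially large, so we begin with a tool for handling them.

\paragraph{Cells}
A \emph{test} on a vector $e\in\mathbb Z^n$ is a condition $f(e)\ge C$ or $f(e)\equiv C\pmod\theta$. Here $f$ is a linear form with integer coefficients in $[-2,2]$, and $C$ is an integer with polynomially many bits. A \emph{cell} is a subset of $[0,2^b)^n$ defined by a conjunction of a bounded number of tests.

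\begin{lem}\label{lem:cell}
Every cell is recognized by a deterministic layered automaton with $O(b)$ states that reads the coordinates in parallel, most significant bit first. For any two states that are $j$ layers apart, the vectors in $[0,2^j)^n$ that lead from the first to the second are defined by a bounded number of tests.
\end{lem}
\begin{proof}
Take the product of one automaton for each test. Let $e'=\lfloor e/2^i\rfloor$ be the part already read when $i$ bits remain. For a congruence, store $f(e')\bmod\theta$. For an inequality, consider $D=f(e')-\lfloor C/2^i\rfloor$. Store $D$ if $|D|\le2n+1$, and only its sign otherwise. One transition changes $D$ to $2D+\delta$ with $|\delta|\le2n+1$, so a value that has left the range stays outside it and keeps its sign. At the end, $D=f(e)-C$.

Reading a vector $v$ of $j$-bit numbers changes $D$ to $2^jD+f(v)-C'$, where $C'$ does not depend on $v$, and changes a residue $\rho$ to $2^j\rho+f(v)$. This gives the second claim.
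\end{proof}

\paragraph{Frames and statuses}
Consider an assignment of positions to the variables. We use the same symbol for a term and its value. The \emph{frame} of the assignment at level $h$ consists of the windows $\win_h(x)$ of all terms and the \emph{gaps} $p_h(y)-p_h(x)$ of all pairs of terms. A gap of absolute value greater than $R$ is recorded as $+\infty$ or $-\infty$.

The \emph{spans} of the disjunct are the pairs $(x,y)$ of its atoms $\cL(x,y)$, and the pairs $(x,x')$ and $(y,y')$ of its equalities. An assignment is \emph{ordered} if $x\le y$ for every span $(x,y)$. Its \emph{status} at level $h$ then records, for each span $(x,y)$ with $u=d[x,y)$:
\begin{itemize}
\item either that $u_h=\eps$, or the offsets $\alpha=\lo_h-p_h(x)$ and $\beta=p_h(y)-\hi_h$;
\item the elements $\mu(\val(\ell_0\cdots\ell_{h-1}))$ and $\mu(\val(r_{h-1}\cdots r_0))$ of $M$.
\end{itemize}
We regard every record of this form with $\alpha\le h$ and $\beta\le h+1$ as a possible status. There are polynomially many frames and statuses. Frames can be computed downwards and statuses upwards, as the next lemma shows.

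\begin{lem}\label{lem:step}
Let $\Phi$ be the frame of some assignment at level $h+1$, and let $\Theta$ be a status for level $h$. In polynomial time, one can compute a list of non-empty cells, each labeled by a pair $(\Phi',\Theta')$, with the following properties. Take any assignment with frame $\Phi$ at level $h+1$, and let $e$ be its vector of digits in step $h$.
\begin{enumerate}
\item Every vector in a cell is obtained from $e$ by moving the variables within their blocks. If $e$ is in a cell labeled $(\Phi',\Theta')$, then $\Phi'$ is the frame of the assignment at level $h$.
\item Suppose that the assignment is ordered and has status $\Theta$ at level $h$. Then $e$ is in some cell if and only if the two sides of every equality have the same pieces $\ell_h$ and $r_h$. In this case, $\Theta'$ is the status at level $h+1$.
\end{enumerate}
\end{lem}
\begin{proof}
The \emph{type} of an integer $z$ is $z$ itself if $|z|\le R$, and otherwise consists of its sign and its residue modulo $\theta$. We compute $(\Phi',\Theta')$ by asking for the types of a bounded number of expressions $f(e)+C$. Each question has $O(R)$ possible answers, and each answer is a conjunction of two tests. The leaves of the resulting decision tree are the cells. The digits of the two constants are known numbers. We discard a branch when its cell is empty, which Lemma~\ref{lem:cell} lets us check, or when it reveals that $\Theta$ is impossible.

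\emph{Windows.}
Let $a_x$ be the central letter of $\win_{h+1}(x)$. For each term $x$, ask for the types of $e_x$ and $\|a_x\|-1-e_x$, and keep only non-negative answers. Every letter expands to at least one letter. Hence these answers and $\win_{h+1}(x)$ determine $\win_h(x)$. They also determine, for each index $p_h(x)+\gamma$ in this window, the number $\gamma'$ such that its parent is $p_{h+1}(x)+\gamma'$.

Let $D_x(\gamma')$ be the signed distance in $w_h$ from the start of block $p_{h+1}(x)$ to the start of block $p_{h+1}(x)+\gamma'$. It can be computed from $\Phi$. The place of the index $p_h(x)+\gamma$ within its own block is
\begin{equation}\label{eq:place}
e_x+\gamma-D_x(\gamma').
\end{equation}

\emph{Gaps.}
An infinite gap stays infinite, with the same sign. If the gap of $(x,y)$ at level $h+1$ is a finite number $\delta$, then $p_h(y)-p_h(x)=D_x(\delta)+e_y-e_x$, and we ask for the type of this expression. We now know $\Phi'$.

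\emph{Pieces.}
A span with an empty core has empty pieces. Otherwise, let $\alpha,\beta$ be the offsets of the span $(x,y)$, and let $\delta$ be its gap at level $h+1$. We already know $\alpha'=\up(\lo_h)-p_{h+1}(x)$ and $\beta'=p_{h+1}(y)-\up(\hi_h)$. The core has $\delta-\alpha'-\beta'+1$ blocks. If $\delta=+\infty$, it has at least three, since $\alpha'+\beta'<2H$. With at most two blocks, the next core is empty. Otherwise its offsets are $\alpha'+1$ and $\beta'+1$.

The blocks of $w_h$ that contain $\lo_h$ and $\hi_h$ are known, and the places of $\lo_h$ and $\hi_h$ in them are given by~\eqref{eq:place}. In a pair step, all digits are $0$ or $1$ and are known exactly, so the pieces are known too. In a run step, each piece is a power $a^z$ of a known letter, where $z$ is a known integer plus one of $0$, $-e_x$, $e_y$ and $e_y-e_x$. We ask for the type of $z$. Since $R\ge\theta$, this determines $\mu(\val(a))^z$. We now know $\Theta'$.

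\emph{Equalities.}
It remains to compare corresponding pieces and to keep the branches in which they agree. In a pair step they are known. In a run step, $a^z=a'^{z'}$ holds if and only if $z=z'=0$, or $a=a'$ and $z=z'$. So we ask for the type of $z-z'$.
\end{proof}

\begin{prop}\label{prop:aut}
In polynomial time, one can compute a nondeterministic automaton over $\{0,1\}^n$, with layers $0,\ldots,L$, that accepts exactly the codes of the solutions of the disjunct. Within each step, it is a union of automata from Lemma~\ref{lem:cell} that share states only in the first and last layer of the step.
\end{prop}
\begin{proof}
The states at level $h$ are pairs of a frame and a status. We generate the frames downwards, starting from the unique frame at level $H$. For each generated frame $\Phi$ at level $h+1$, each status $\Theta$ for level $h$, and each cell of Lemma~\ref{lem:step} with label $(\Phi',\Theta')$, insert the automaton of the cell from $(\Phi,\Theta')$ to $(\Phi',\Theta)$. By item~1 of that lemma, every generated frame belongs to an assignment, so the construction takes polynomial time.

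A state at level $H$ is initial if all its cores are empty and, for each atom $\cL(x,y)$, the product of the two recorded elements is in $\mu(\cL)$. A state at level $0$ is final if its gaps describe an ordered assignment and its status is the one that these gaps determine. In that status, a core is empty if its gap is $0$ and has offsets $(0,1)$ otherwise, and all monoid elements are $1$.

Consider an accepting run. By item~1 and induction downwards, it reads the code of an assignment and visits the true frames of that assignment. The assignment is ordered. By item~2 and induction upwards, the run visits the true statuses, and the two sides of every equality have the same pieces in all steps. By Lemma~\ref{lem:core}, all atoms hold. Conversely, in a solution the two sides of every equality have the same pieces, because pieces depend only on the string. Its true frames and statuses therefore form an accepting run.
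\end{proof}

Let $\cG$ be the disjoint union of these automata over all disjuncts of $\psi$.

\section{A table scheme for equality queries}\label{sec:exchange}

We now construct a table scheme for $A=\sem{\varphi}(d)$. The idea is that, along most stretches of its code, a hidden variable either follows a visible variable or does not need to react to it. The exceptions occur close to places where a match begins or ends. Up to copying, there are only polynomially many such places.

\paragraph{Landmarks}
For positions $z$ and $z'$, let $\lcp(z,z')$ be the length of the longest common prefix of the suffixes of $w$ that start there. Let $\lcs(z,z')$ be the length of the longest common suffix of $w[0,z)$ and $w[0,z')$. We define three sets of positions.
\begin{itemize}
\item $Z_1$ contains the positions at which a letter of a chosen occurrence of a window begins.
\item $Z_2$ contains $Z_1$ and all positions $z-\lcs(z,z')$ and $z+\lcp(z,z')$ with $z,z'\in Z_1$.
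\item $Z$ contains $0$ and $N$. For each $z\in Z_2$ and each level $h$, it also contains the positions at which the letters of $w_h$ within distance $R$ of $p_h(z)$ begin.
\end{itemize}
The elements of $Z$ are the \emph{landmarks}. They can be computed in polynomial time. Indeed, $\lcp$ and $\lcs$ can be computed in polynomial time on SLPs~\cite{I17}, and we can convert between positions and indices by descending the hierarchy.

Let $I=[\lambda_1,\lambda_2]$ be an interval of layers. The \emph{segment} of a position on $I$ consists of its node at layer $\lambda_1$ and the next $\lambda_2-\lambda_1$ bits of its code. A segment is \emph{frozen} if it is the segment on $I$ of a landmark. A position is frozen on $I$ if its segment is.

Two occurrences of a window of level $t$ have identical expansions. So a position under one of them has a \emph{copy} under the other, with the same segments from level $t$ downwards. We say that $z$ is \emph{anchored at level $t$} if its copy under the chosen occurrence of $\win_t(z)$ belongs to $Z_2$.

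\begin{lem}\label{lem:anchor}
Let $z$ be anchored at level $t$, and let $h\le t$. Every position $i$ with $|p_h(i)-p_h(z)|\le R$ is frozen between levels $t$ and $h$.
\end{lem}
\begin{proof}
We have $|p_t(i)-p_t(z)|\le R$, so $i$ lies under the window of $z$. Let $\hat\imath$ and $\hat z$ be the copies under the chosen occurrence. Then $\hat z\in Z_2$ and $|p_h(\hat\imath)-p_h(\hat z)|\le R$. So the letter $p_h(\hat\imath)$ begins at a landmark, and the code of this landmark agrees with that of $\hat\imath$ down to level $h$.
\end{proof}

\paragraph{Calm intervals}
Two positions are \emph{together} at layer $\lambda$ if their codes share the first $\lambda$ bits. They are \emph{synchronized} at layer $\lambda$ if they have the same node there and their codes agree on all remaining bits. Equivalently, they lie at the same offset in two occurrences of the same node. Being together is inherited by earlier layers, and being synchronized by later layers.

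An interval $I=[\lambda_1,\lambda_2]$ is \emph{calm} for a witness if the following hold.
\begin{itemize}
\item[(C1)] Any two terms that are together at $\lambda_1$ are together at $\lambda_2$.
\item[(C2)] Every equality $\Eq(x,x',y,y')$ of the disjunct satisfies one of two conditions:
\begin{itemize}
\item[(a)] each of the pairs $(x,x')$ and $(y,y')$ is together at $\lambda_2$ or has both members frozen on $I$;
\item[(b)] each of the pairs $(x,y)$ and $(x',y')$ is synchronized at $\lambda_1$ or has both members frozen on $I$.
\end{itemize}
\end{itemize}
Every subinterval of a calm interval is calm.

\begin{lem}\label{lem:marks}
For every witness, one can mark a bounded number of steps so that every range of consecutive unmarked steps is calm.
\end{lem}
\begin{proof}
For any two terms with different values, mark the step in which their ancestors separate. This ensures (C1).

Now consider an equality $\Eq(x,x',y,y')$. If $x=y$, then $x'=y'$ and (b) always holds. Otherwise, extend the match as far as possible in both directions, to
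\[
v=w[X,X')=w[Y,Y'),\qquad X\le x\le x'\le X',\qquad Y-X=y-x.
\]
Since $\#$ occurs only once, $v$ is a factor of $d$. If $v=\eps$, then (a) always holds. Otherwise let $t$ be the last level with $v_t\ne\eps$, and mark step $t$. For each of the pairs $(x,y)$ and $(x',y')$, also mark the step $h$, if there is one, such that the pair is synchronized at level $h$ but not at level $h+1$. There is at most one such step for each pair.

We first show that \emph{$X$, $X'$, $Y$ and $Y'$ are anchored at level $t$}. Let $z$ and $z'$ be the positions at which the core $v_t$ begins in the two occurrences of $v$. By maximality, $X=z-\lcs(z,z')$ and $Y=z'-\lcs(z,z')$. By Lemma~\ref{lem:core}, the window $\win_t(X)$ contains the letter that begins at $z$. It also covers position $X-1$, or shows by a blank that $X=0$. The same is true for $Y$ and $z'$. Hence the copies of $z$ and $z'$ under the chosen occurrences of these two windows belong to $Z_1$ and have the same $\lcs$. So the copies of $X$ and $Y$ belong to $Z_2$. For $X'$ and $Y'$, use the positions at which the last letter of the core begins, and $\lcp$. The windows around $X'$ and $Y'$ contain that letter and the mismatch.

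Take a range of unmarked steps, from level $h_2$ down to level $h_1<h_2$. As step $t$ is marked, there are two cases.

\emph{Case $t<h_1$.}
We prove (a). Suppose that $x$ and $x'$ are not together at level $h_1$. By (C1), they are not together at level $h_2$. Let $z$ be the position at which the letter $p_{h_2}(x')$ begins. Then $x<z\le x'$, and $z$ is anchored at level $h_2$ because its copy is in $Z_1$. By Lemma~\ref{lem:core},
\[
p_{h_1}(x')-p_{h_1}(x)\ \le\ p_{t+1}(X')-p_{t+1}(X)\ \le\ R.
\]
By Lemma~\ref{lem:anchor}, both $x$ and $x'$ are frozen on the range. The pair $(y,y')$ is treated in the same way.

\emph{Case $t\ge h_2$.}
We prove (b). Suppose that $x$ and $y$ are not synchronized at level $h_2$. As the range is unmarked, they are not synchronized at level $h_1$ either. The core $v_{h_1}$ begins at the same offset in both occurrences of $v$. If it contained $p_{h_1}(x)$, then $x$ and $y$ would lie at the same offset in the same letter of it, and would be synchronized. So $p_{h_1}(x)$ is outside the core, and by Lemma~\ref{lem:core} it is within distance $H$ of $p_{h_1}(X)$ or of $p_{h_1}(X')$. By Lemma~\ref{lem:anchor}, $x$ is frozen between levels $t$ and $h_1$, and hence on the range. By symmetry, so is $y$. The same argument applies to $(x',y')$.
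\end{proof}

\paragraph{The exchange property}
Let $\sigma\preceq\pi$ be prefixes of the code of a $k$-tuple of positions, and let $I=[|\sigma|,|\pi|]$. They determine a segment on $I$ for each visible variable. A segment leads from a start node to an end node, and factors the expansion of the start node as a \emph{left part}, the expansion of the end node, and a \emph{right part}. The \emph{signature} of $(\sigma,\pi)$ consists of:
\begin{itemize}
\item for each visible variable, its end node and the images under $\mu$ of its left and right parts;
\item for each visible variable, its segment if it is frozen, and a mark ``not frozen'' otherwise;
\item for any two visible variables, whether their segments are equal.
\end{itemize}
Signatures are computable in polynomial time, and there are polynomially many for each $\sigma$.

\begin{lem}\label{lem:exchange}
Let $(\sigma,\pi)$ and $(\sigma,\pi')$ have the same signature, with $|\pi|=|\pi'|$. If $\pi\tau$ is the code of an answer that has a witness for which $I$ is calm, then so is $\pi'\tau$.
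\end{lem}
\begin{proof}
Write $I=[\lambda_1,\lambda_2]$. We modify the witness as follows. Every term whose segment on $I$ equals that of a visible variable receives the segment that this variable has in $\pi'$. All other bits stay as they are. This is well defined by the last item of the signature. The start and end nodes are preserved, so we obtain valid codes, and the visible variables now have the code $\pi'\tau$. The modification has three properties.
\begin{enumerate}
\item Frozen terms, and in particular the constants, do not move.
\item Terms with equal segments keep equal segments and move by the same amount.
\item Each term stays in its occurrence of its node at layer $\lambda_1$. It keeps its node and its offset at layer $\lambda_2$, and the images under $\mu$ of its left and right parts.
\end{enumerate}
Terms that are together at $\lambda_2$ or synchronized at $\lambda_1$ have equal segments, so they remain together or synchronized. Hence (C1) and (C2) still hold. We must check that the atoms of the disjunct remain true.

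\emph{Order and regular atoms.}
Consider terms $x\le y$. If they are together at $\lambda_2$, then they keep their offsets in a common occurrence of the same node. So their order and the factor between them do not change. Otherwise, by (C1), they lie in different occurrences of nodes at layer $\lambda_1$, and their order is preserved. The factor between them is then the concatenation of five strings: a suffix of the expansion of the end node of $x$, the right part of $x$, the factor between the two occurrences, the left part of $y$, and a prefix of the expansion of the end node of $y$. The first, third and fifth strings do not change, and the other two keep their images under $\mu$. So every atom $\cL(x,y)$ remains true.

\emph{Equalities.}
Consider $\Eq(x,x',y,y')$. Under condition (a), neither of the two factors changes as a string. Under condition (b), put $\delta=y-x=y'-x'$, and denote the new values by a tilde. By properties 1 and 2, $\tilde y-\tilde x=\tilde y'-\tilde x'=\delta$, and we have seen that $\tilde x\le\tilde x'$. It remains to show that $w[q]=w[q+\delta]$ for all $q\in[\tilde x,\tilde x')$.

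This is known for $q\in[x,x')$. If $\tilde x\le q<x$, then $x$ has moved, so $x$ and $y$ are synchronized at $\lambda_1$. Their nodes at that layer are then two occurrences of the same string at distance $\delta$. The first contains $\tilde x$ and $x$, and therefore $q$. Thus $w[q]=w[q+\delta]$. If $x'\le q<\tilde x'$, the same argument applies to $x'$ and $y'$.
\end{proof}

\paragraph{Short intervals}
An interval of layers is \emph{short} if it is contained in a single step. Inside a marked step, the equalities may impose linear relations on the digits, and the exchange above is not available. We use a counting argument instead. Let $Q(\pi)$ be the set of states that $\cG$ can reach by reading a word whose visible coordinates spell $\pi$.

\begin{lem}\label{lem:short}
For each $\sigma$, there are polynomially many sets $Q(\pi)$ such that $\sigma\preceq\pi$ and $[|\sigma|,|\pi|]$ is short. The polynomial does not depend on $\sigma$.
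\end{lem}
\begin{proof}
Fix $j=|\pi|-|\sigma|$, and view the part of $\pi$ after $\sigma$ as a vector $v\in[0,2^j)^k$. Consider a cell automaton of this step, and two of its states $q,q'$ in layers $|\sigma|$ and $|\pi|$. We ask whether $v$, completed by some hidden coordinates, leads from $q$ to $q'$. The answers to these polynomially many questions, together with $Q(\sigma)$, determine $Q(\pi)$.

By Lemma~\ref{lem:cell}, each question is an existential formula over a bounded number of tests. If we regard the constant terms of the tests as further free variables, only a bounded number of different formulas occur. By Presburger's quantifier elimination~\cite{Pre}, each is equivalent to a Boolean combination of linear inequalities and linear congruences. So there are a finite set of linear forms $g$ and a modulus $\theta'$, depending only on $\varphi$, with the following property. Each question is decided by $v\bmod\theta'$ and by comparing the values $g(v)$ with a bounded number of thresholds.

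The thresholds of all questions together cut the integers into polynomially many intervals. The set $Q(\pi)$ is determined by $v\bmod\theta'$ and by the interval that contains $g(v)$, for each of the boundedly many forms $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute the hierarchy, the automaton $\cG$ and the landmarks. For $\sigma\preceq\pi$, let $I=[|\sigma|,|\pi|]$ and define:
\begin{itemize}
\item if $I$ is short, $F(\sigma,\pi)$ is the set of all answers below $\pi$;
\item otherwise, $F(\sigma,\pi)$ is the set of answers below $\pi$ that have a witness for which $I$ is calm.
\end{itemize}
We verify that this is a table scheme with constant $c$ and polynomial $P$.

\emph{Keys.}
If $\pi$ is not a prefix of the code of any tuple, then $F(\sigma,\pi)$ is empty; we use a special key and the shift $0$. Otherwise the shift is $\sh(\pi)$ from Section~\ref{sec:codes}. If $I$ is short, the key consists of $|\pi|$, the nodes of $\pi$, and $Q(\pi)$. If not, it consists of $|\pi|$ and the signature. By Proposition~\ref{prop:aut} in the first case and Lemma~\ref{lem:exchange} in the second, $\sigma$ and the key determine the words $\tau$ for which $\pi\tau$ is the code of an element of $F(\sigma,\pi)$. The key also contains the nodes of $\pi$, so it determines $F(\sigma,\pi)-\sh(\pi)$. Keys are computable in polynomial time. By Lemma~\ref{lem:short} and the bound on signatures, there are polynomially many for each $\sigma$. This is (T1).

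\emph{Listing a table.}
For a given $I$ and disjunct, calmness is checked by a deterministic automaton of polynomial size that reads the code of an assignment. It stores the current node of each term, and a bounded number of bits for the relations ``together'' and ``synchronized''. For each term, it also stores the part of its segment read so far, as long as this agrees with the segment of some landmark.

Take the product of each component of $\cG$ with this automaton, or just $\cG$ if $I$ is short. Force the visible coordinates to begin with $\pi$, erase the hidden coordinates, and remove useless states. The resulting layered automaton accepts exactly the codes of $F(\sigma,\pi)$. A depth-first search over prefixes, which maintains the set of states reached, lists the accepted words without repetitions and with polynomial delay. Each word is decoded by following its nodes. This is (T2).

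\emph{Breakpoints.}
For each answer, choose a witness and apply Lemma~\ref{lem:marks}. The breakpoints are the first and last layers of the marked steps. If no breakpoint lies strictly inside $I$, then $I$ is short or is contained in a range of unmarked steps, in which case it is calm. This is (T3).

The theorem now follows from Proposition~\ref{prop:scheme}.
\end{proof}

\section{Applications in core spanners}\label{sec:spanners}

\paragraph{From spanners to equality queries}
A \emph{span} of $d$ is a pair of positions $i\le j$, with content $d[i,j)$. A \emph{spanner} maps each document to a set of assignments of spans to a fixed finite set of variables. It is \emph{regular} if a finite automaton recognizes the documents into which the opening and closing markers of such an assignment have been inserted. The \emph{core spanners} are the closure of the regular spanners under union, natural join, projection, and the selection $\zeta^=_{x,y}$, which keeps the assignments in which $x$ and $y$ have the same content~\cite{FKRV}.

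\begin{cor}\label{cor:core}
Every fixed core spanner can be enumerated over an SLP-compressed document with constant delay, after polynomial preprocessing and in polynomial space.
\end{cor}
\begin{proof}
Represent each span variable by its two endpoints. A regular spanner is then a disjunction of conjunctions of regular atoms. There is one disjunct for each weak ordering of the endpoints and constants, and each admissible choice of the states before and after every set of markers. The disjunct fixes the ordering and says that the factors between consecutive distinct endpoints lead from one chosen state to the next. Union, join and projection become $\vee$, $\wedge$ and $\exists$, and a selection adds an equality. After renaming, the quantifiers can be moved to the front, and Theorem~\ref{thm:main} applies.
\end{proof}

The same translation applies to MSO formulas whose free variables are first-order, so these may be used as atoms in Theorem~\ref{thm:main}. The results also hold for run-length SLPs and for LZ77, since both can be converted to SLPs in polynomial time (see~\cite{Ryt,Loh12}).

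\paragraph{Limits}
The degree of the preprocessing polynomial must be expected to depend on the query, even without compression (compare~\cite{FKP}). Indeed, for each $r$ there is a core spanner that detects an $r$-clique in a list of edges, by selecting $\binom r2$ edges and equating their endpoints. A uniform degree would solve $r$-clique in polynomial time with an exponent independent of $r$.

The next result shows that Corollary~\ref{cor:core} cannot be obtained by counting answers, nor extended by the difference operator, under the usual complexity assumptions.

\begin{prop}\label{prop:hard}
There are a core spanner $\mathcal P$ and a regular spanner $\mathcal R$ such that, given an SLP for $d$, computing $|\mathcal P(d)|$ is \#P-hard and deciding $\mathcal R(d)\setminus\mathcal P(d)\neq\emptyset$ is NP-hard.
\end{prop}
\begin{proof}
Take a formula in 3-DNF with variables $z_1,\ldots,z_m$. Define
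\[
D_0=\bullet,\qquad W_{h,v}=\texttt{[}\,v\,D_{h-1}\,\texttt{]},\qquad D_h=W_{h,0}\,W_{h,1}\qquad(1\le h\le m,\ v\in\{0,1\}).
\]
Each bullet of $D_m$ lies, for every $h$, in one of the displayed occurrences of $W_{h,0}$ or $W_{h,1}$. This identifies the bullets with the truth assignments. There are no other occurrences of $W_{h,v}$ in $D_m$: an occurrence runs from a bracket to its matching bracket, its length determines $h$, and its second letter determines $v$.

Represent the literal $z_h=v$ by $W_{h,v}$. The document $d$ consists of $D_m$ followed by the conjunctions of the formula. Each conjunction is enclosed in semicolons, and its three literals are separated by commas. This document has an SLP of linear size.

The spanner $\mathcal R$ selects a bullet $x$ before the first semicolon. To define $\mathcal P$, let a regular spanner select such an $x$, three spans $x_1,x_2,x_3$ that contain $x$, and the three literals $y_1,y_2,y_3$ of one conjunction. Apply $\zeta^=_{x_i,y_i}$ for $i=1,2,3$, and project to $x$. Literals contain no semicolon, so each $x_i$ lies within $D_m$. Hence $\mathcal P(d)$ consists exactly of the satisfying assignments. Counting them is \#P-hard, and deciding whether some assignment is missing is NP-hard.
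\end{proof}

\section{Future work}\label{sec:future}

Theorem~\ref{thm:main} does not subsume the result of~\cite{MR}, which has linear preprocessing and allows outputs of unbounded length. Our polynomial has a large degree, because each rank of Algorithm~\ref{alg} pays for the tables of the rank below it. It would be useful to determine the best degree, and in particular to characterize the core spanners that admit near-linear preprocessing.

A second question is whether output-linear delay is possible for annotated automata combined with equalities between hidden spans. The number of keys in our table scheme grows with the number of visible positions, so this needs a further idea. We also leave open whether the answers can be produced in lexicographic order, as they can for MSO queries~\cite{Loh26}.

Finally, Proposition~\ref{prop:scheme} makes no reference to strings. It may help to eliminate projections in other compressed settings, such as forests with equality tests between subtrees.

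\end{document}
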